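\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\E{\mathbb E}\def\P{\mathbb P}\def\R{\mathbb R}\def\1{\mathbf 1}
\def\g{\gamma}\def\eps{\varepsilon}\def\la{\lambda}\def\ls{\lesssim}\def\gs{\gtrsim}
\def\BB{\mathcal B}\def\EE{\mathcal E}\def\TT{\mathcal T}
\def\sx{\mathsf x}\def\sy{\mathsf y}
\def\lk{\operatorname{lk}}\def\osc{\operatorname{osc}}\def\Var{\operatorname{Var}}

\title{Functional limit theorems for Betti numbers in dynamic random connection hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the fluctuations of the Betti numbers of the dynamic random connection hypergraph. In this model, vertices and hyperedges have spatial positions and power-law weights with parameters $\g,\g'\in(0,1)$. Hyperedges arrive over time, and vertices are born and die. For all parameters, every Betti number grows linearly in the size of the window, although the number of simplices can grow much faster. If $\g\vee\g'<1/2$, the rescaled Betti number converges in the Skorokhod space to a continuous Gaussian process. If $\g\vee\g'>1/2$, it converges to a stable moving-average process driven by the heaviest vertices, the heaviest hyperedges, or both. We prove that these limits are non-degenerate in every homological degree and for all parameter values.
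\end{abstract}

\maketitle

\subsection*{Keywords} Betti number; Dowker complex; scale-free hypergraph; Poisson point process; functional limit theorem; stable process

\section{Introduction}

Many networks record interactions among groups, such as the authors of a paper or the participants of a meeting. Such data define a simplicial complex, and its Betti numbers are the basic summaries in topological data analysis. To use them in a statistical test, one needs their fluctuations under a null model. A realistic null model should be clustered, should contain hubs, and should evolve in time.

The \emph{random connection hypergraph} of Brun, Hirsch, Juhasz and Otto \cite{BHJO} has the first two features. It is a bipartite relative of the age-dependent random connection model \cite{GGLM}, and the degrees of its two types of nodes have tail exponents $1/\g$ and $1/\g'$. In \cite{BHJO}, the $q$th Betti number is shown to be asymptotically normal if $\g<1/4$ and $\g'<1/(4(q+1))$. Stable limits are predicted there for degrees of infinite variance, but a proof is described as out of reach. An analogous conjecture for clique complexes appears in \cite{HJ}. Hirsch, Jahnel and Juhasz \cite{HJJ} then added a birth--death dynamics. They proved functional limit theorems for the \emph{edge count}, with a Gaussian limit for $\g,\g'<1/4$ and a stable limit for $\g>1/2$, $\g'<1/4$. They left Betti numbers as an open problem, which is the subject of this paper.

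Functional limit theorems for Betti numbers are available for dynamic complexes without geometry \cite{OST}, and for spatial birth--death processes they are available for local statistics \cite{OBA}. These models have no hubs and the limits are Gaussian. In spatial networks with hubs, the stable limit theorems of \cite{HO,HOT} concern counts of fixed subgraphs.

Betti numbers present three difficulties. First, the usual bound by simplex counts is too weak, since a hyperedge of size $k$ has about $k^{q+1}$ faces of dimension $q$. We instead insert the nodes in order of decreasing weight. Seen from the heavier nodes, almost all neighbors of a node are dominated by other neighbors and can be deleted. So each node contributes at most an arbitrarily small power of its degree.

Second, Betti numbers are neither local nor monotone in time. We show that a hub of weight $a$ changes the Betti number by approximately $a$ times a deterministic function of its age, which we call its \emph{profile}. A Poincar\'e inequality in the maximum norm then linearizes the whole process. In the Gaussian case we use a dyadic decomposition of space.

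Third, a hub both creates and fills holes, so its profile could vanish. We rule this out by comparing the two effects scale by scale, for hubs whose neighbors form a sparse set.

Several ingredients have precedents. Betti numbers of preferential attachment complexes are estimated through links in \cite{SSYH}. Deleting dominated vertices is the strong collapse of \cite{BM}. Approximate additivity through the Mayer--Vietoris sequence is used in \cite{YSA}. The spheres in Lemma~\ref{lem:sphere} are a special case of the nerves of circular arcs in \cite{AAFPP}. Our contributions are the following.
\begin{enumerate}
\item Betti numbers of all degrees grow linearly for all $\g,\g'\in(0,1)$.
\item They satisfy a functional central limit theorem whenever both degree distributions have finite variance.
\item They satisfy a functional stable limit theorem whenever $\g\vee\g'>1/2$, with no condition on the other exponent.
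\item All limits are non-degenerate. Hence the order of the fluctuations is identified for every $q$, $\g$ and $\g'$.
\end{enumerate}

Section~\ref{sec:model} contains the model and the results. Sections~\ref{sec:lln}--\ref{sec:sign} give the main proofs. The lemmas used there are proved in Sections~\ref{sec:lemmasA} and~\ref{sec:lemmasB}.

\section{Model and main results}\label{sec:model}

We recall the model of \cite{HJJ}. Fix $\beta>0$ and $\g,\g'\in(0,1)$. The \emph{vertices} $(x,u,B,L)$ form a Poisson process on $\R\times(0,1]\times\R\times\R_+$ with intensity $dx\,du\,dB\,e^{-L}dL$. The \emph{interactions} $(x,u,R)$ form an independent Poisson process on $\R\times(0,1]\times\R$ with Lebesgue intensity. Both are called \emph{nodes}. A node $p$ has a \emph{position} $x_p$, a \emph{weight} $a_p$ and a \emph{time mark}. For a vertex the last two are $u^{-\g}$ and $(B,L)$, and for an interaction they are $u^{-\g'}$ and $R$.

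A vertex is \emph{present} at time $t$ if $B\le t<B+L$, and its \emph{age} is then $t-B$. An interaction is present if $R\le t$, and its age is then $t-R$. A vertex $v$ and an interaction $z$ are \emph{compatible} if $B_v\le R_z$. They are \emph{adjacent} if, in addition,
\[ |x_v-x_z|\le\beta a_va_z . \]
For a bounded interval $J$, let $G_J(t)$ be the bipartite graph on the nodes that are present at time $t$ and have position in $J$. As in \cite{BHJO}, both types are restricted to the window. The \emph{Dowker complex} $K_J(t)$ consists of the non-empty sets of vertices having a common neighbor in $G_J(t)$. Fix $q\ge0$ and a field of coefficients, and put
\[ F_J(t):=\beta_q(K_J(t)),\qquad F_n:=F_{[0,n]},\qquad \overline F_n:=F_n-\E F_n,\qquad \g_*:=\g\vee\g' . \]
These processes are stationary in $t$. We write $\|\cdot\|$ for the supremum norm on $[0,1]$.

\begin{proposition}[Linear growth of Betti numbers]\label{prop:lln}
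For all $\g,\g'\in(0,1)$ and $k\ge1$ we have $\E\|F_n\|^k=O(n^k)$, and $n^{-1}\E F_n(0)$ converges to a limit in $(0,\infty)$.
\end{proposition}

In contrast, the largest hyperedge alone has of order $n^{\g'(q+1)}$ faces of dimension $q$. Next, we describe the effect of one hub. Let $D_pF_J$ be the change of $F_J$ when the node $p$ is added.

\begin{proposition}[Hub profiles]\label{prop:hub}
For all $\g,\g'\in(0,1)$ there are bounded H\"older continuous functions $\varphi,\psi\colon[0,\infty)\to\R$, with $\varphi(0)=0$ and $\psi$ decaying exponentially, that have the following property. Put
\[ f_p(t):=\varphi(t-B)\1\{B\le t<B+L\}\qquad\text{or}\qquad f_p(t):=\psi(t-R)\1\{R\le t\} \]
according as $p$ is a vertex or an interaction. If the time mark of $p$ is fixed, $a_p\to\infty$ and $J\supseteq[x_p-a_p^2,x_p+a_p^2]$, then $\|a_p^{-1}D_pF_J-f_p\|\to0$ in $L^2$.
\end{proposition}

Our first main result covers the whole range of finite variance.

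\begin{theorem}[Functional normal limit of Betti numbers]\label{thm:normal}
Let $\g_*<1/2$. Then $n^{-1/2}\overline F_n$ converges weakly in $D([0,1],\R)$ to a continuous stationary centered Gaussian process with positive variance.
\end{theorem}

To state the second, let $\g>1/2$. Consider a Poisson process of pairs $(j,\tau)$, where $j>0$ has intensity $\g^{-1}j^{-1-1/\g}dj$ and $\tau=(B,L)$ has intensity $dB\,e^{-L}dL$. Since $f_p$ depends only on the time mark, we may set
\begin{equation}\label{eq:Z}
Z:=\lim_{\eps\downarrow0}\Big(\sum_{j\ge\eps}jf_\tau-\E\sum_{j\ge\eps}jf_\tau\Big).
\end{equation}
For $\g'>1/2$, define an independent process $Z'$ in the same way from $\g'$ and the time marks of interactions.

\begin{theorem}[Functional stable limit of Betti numbers]\label{thm:stable}
Let $\g_*>1/2$. The limits defining $Z$ and $Z'$ exist uniformly on $[0,1]$ in probability, and
\[ n^{-\g_*}\overline F_n\ \xrightarrow[n\to\infty]{d}\ \1\{\g=\g_*\}Z+\1\{\g'=\g_*\}Z'\qquad\text{in }D([0,1],\R). \]
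The limit is a non-degenerate stationary $1/\g_*$-stable process.
\end{theorem}

Non-degeneracy means that the relevant profile does not vanish identically. This follows from our third main result.

\begin{theorem}[Signs of the profiles]\label{thm:sign}
Let $\g,\g'\in(0,1)$ and $\beta>0$. If $q=0$, then $\varphi(s)<0$ and $\psi(s)<0$ for all $s>0$. If $q\ge1$, then $\varphi(s)>0$ for all small $s>0$, and $\psi(s)>0$ for all large $s$.
\end{theorem}

On the critical line we obtain convergence of the finite-dimensional distributions. We do not prove tightness there.

\begin{proposition}[Multivariate normal limit on the critical line]\label{prop:critical}
Let $\g_*=1/2$. The finite-dimensional distributions of $(n\log n)^{-1/2}\overline F_n$ converge to those of a non-degenerate stationary centered Gaussian process whose covariance at lag $t\ge0$ is
\[ \1\{\g=\tfrac12\}\int_0^\infty\varphi(s)\varphi(s+t)e^{-s-t}\,ds+\1\{\g'=\tfrac12\}\int_0^\infty\psi(s)\psi(s+t)\,ds . \]
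\end{proposition}

\begin{remark}
The stable limit of the edge count in \cite{HJJ} has the form \eqref{eq:Z} with a linear profile. The profile $\varphi$ is bounded, so the topological effect of an aging vertex saturates while its degree keeps growing.
\end{remark}

\begin{remark}
In the static model of \cite{BHJO}, all nodes are always present and all pairs are compatible. Sections~\ref{sec:lln}--\ref{sec:stable} apply to it with all depths equal to zero, if the order in the proof of Lemma~\ref{lem:link} is given by independent uniform labels. This extends the central limit theorem of \cite{BHJO} to $\g_*<1/2$ and gives the stable convergence predicted there. The profiles are then constants. Our proof of Theorem~\ref{thm:sign} for $q\ge1$ uses the dynamics, and we do not claim that these constants are non-zero.
\end{remark}

\section{Proof of Proposition~\ref{prop:lln}}\label{sec:lln}

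We begin with conventions for all proofs. Nodes that are never present during $[0,1]$ are discarded, and $G_J$ is the graph on the remaining nodes with position in $J$. Put
\[ \theta:=1/\g-1,\qquad\theta':=1/\g'-1,\qquad\theta_*:=\theta\wedge\theta' . \]
The \emph{depth} $\rho_p$ of a node is $(-B)_+$ or $(-R)_+$. The time marks of vertices now have finite total mass and an exponential tail in the depth. Let $d_p:=a_p(1+\rho_p)$ for a vertex and $d_p:=a_pe^{-\rho_p}$ for an interaction. Direct integration gives
\begin{equation}\label{eq:deg}
\E\,\#\{\text{neighbors of $p$ of weight at least }u\}\ls d_p\,u^{-\theta_*},\qquad u\ge1 .
\end{equation}
The positive constants $c,C,\kappa$ may change from line to line. They may depend on the model, on $q$ and on the order of the moment considered. We write $\omega_p$ for a function equal to $C(1+\rho_p)^C$ on vertices and $Ce^{-c\rho_p}$ on interactions. Every such function is integrable over the time marks. We use the Mecke formula \cite[Chapter~4]{LP} throughout.

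A finite bipartite graph with sides $X$ and $Y$ has a Dowker complex on each side. The two complexes have the same homology \cite{Dowker}, and the isomorphisms commute with the maps induced by inclusions of graphs \cite[Theorem~3]{CM}. So we may work on either side.

Let $K$ be the complex on $Y$, and let $K[A]$ be the subcomplex induced by $A\subseteq Y$. For a non-isolated $z\in A$, let $\lk_A(z)$ be the Dowker complex between the neighbors of $z$ and the nodes of $A$ heavier than $z$. If the nodes of $A$ are inserted in order of decreasing weight, inserting $z$ attaches a cone over $\lk_A(z)$. Hence, if $A'$ consists of the nodes of $A$ above some weight, then
\begin{equation}\label{eq:links}
\dim H_j(K[A],K[A'])\le\sum_{z\in A\setminus A'}\tilde\beta_{j-1}(\lk_A(z)).
\end{equation}
The sum is over non-isolated nodes, and $\tilde\beta_{-1}(\varnothing)=1$. By the long exact sequence,
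\begin{equation}\label{eq:g}
g(K,A):=\dim H_q(K,K[A])-\beta_q(K)=k(A)-i(A),
\end{equation}
where $k(A)$ is the dimension of the kernel of $H_{q-1}(K[A])\to H_{q-1}(K)$ and $i(A)$ is the rank of $H_q(K[A])\to H_q(K)$. Adding a node to $X$ with neighborhood $A$ glues a full simplex along $K[A]$. By excision, this changes $\beta_q$ by $g(K,A)+\1\{q=0,\,A\ne\varnothing\}$.

The next lemma is the basis of the paper. It and the following two lemmas are proved in Section~\ref{sec:lemmasA}.

\begin{lemma}[Complexity of links]\label{lem:link}
For each node $p$ and interval $J$ there is a random variable $\xi_J(p)\ge0$, depending only on the nodes of the opposite type, with two properties.
\begin{enumerate}
\item Let $p$ be present at $t\in[0,1]$ and have a neighbor in $G_J(t)$. Let $A$ be any finite set of present nodes of the type of $p$ that are heavier than $p$. Then the Dowker complex between $A$ and the neighbors of $p$ in $G_J(t)$ satisfies $\sum_{j\le q-1}\tilde\beta_j\le\xi_J(p)$.
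\item For all $k\ge1$ and $\eps\in(0,1)$ we have $\|\xi_J(p)\|_{L^k}\ls d_p^{\,\eps}$, uniformly in $p$ and $J$.
\end{enumerate}
\end{lemma}

Let $K$ be the complex of $G_J(t)$ on either side. By \eqref{eq:links} and \eqref{eq:g}, every set $A$ on that side satisfies
\begin{equation}\label{eq:apriori}
\sum_{j\le q}\beta_j(K[A])\le\sum_{z\in A}\xi_J(z),\qquad |g(K,A)|\le\sum_{z\in A}\xi_J(z).
\end{equation}
Consider the sum of $\xi_J(z)$ over the nodes of one type in a deterministic region. Conditioning on these nodes and using Minkowski's inequality, its $L^k$-norm is at most a constant times that of the Poisson sum $\sum_z d_z^{\,\eps}$. The $j$th cumulant of that sum is the integral of $d_z^{\,j\eps}$ over the region. Taking $\eps<\theta_*/k$, we obtain for all $k$, all intervals $J$ and all intervals $J'$ with $|J'|\ge1$
\begin{equation}\label{eq:moments}
\Big\|\sum_{x_z\in J'}\xi_J(z)\Big\|_{L^k}\ls|J'|,\qquad \big\|\,\|D_pF_J\|\,\big\|_{L^k}\le a_p\omega_p .
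\end{equation}

Now let $J_1,J_2,\dots$ be finitely many disjoint subintervals of $J$, called \emph{cells}. They need not cover $J$. Fix a side $Y$. A node of $Y$ is \emph{inner} if it lies in one cell together with its neighbors in $G_J$ and all their neighbors. Let $\BB$ be the set of all other nodes of $Y$ in $J$, and put $\EE:=\sum_i\sum_{z\in\BB,\,x_z\in J_i}\xi_{J_i}(z)$.

\begin{lemma}[Splitting into cells]\label{lem:split}
Let $K$ and $K_i$ be the complexes of $G_J(t)$ and $G_{J_i}(t)$ on $Y$. For all $t\in[0,1]$ and $A\subseteq Y$,
\[ \Big|\beta_q(K)-\sum_i\beta_q(K_i)\Big|\le\EE+\sum_{z\in\BB}\xi_J(z),\qquad
\Big|g(K,A)-\sum_ig(K_i,A)\Big|\le3\EE+\sum_{z\in\BB\cap A}\xi_J(z). \]
Moreover, if $|J_i|=\ell\ge1$, then $\E\sum_{z\in\BB,\,x_z\in J_i}(\xi_J(z)+\xi_{J_i}(z))\ls\ell^{1-\kappa}$.
\end{lemma}

\begin{lemma}[Spheres]\label{lem:sphere}
For each $m\ge2$ there are distinct reals $x_1,\dots,x_m,z_1,\dots,z_m$ and numbers $\alpha_i,\alpha_i'>1$ such that $|x_i-z_j|<\alpha_i\alpha_j'$ for $i\ne j$, and $|x_i-z_i|>\alpha_i\alpha_i'$.
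\end{lemma}

For $a,b\ge1$, place $m$ nodes of one type at $\beta abx_i$ with weights $a\alpha_i$, and $m$ compatible nodes of the other type at $\beta abz_j$ with weights $b\alpha_j'$. We call a translate of a sufficiently small perturbation of this configuration an \emph{$m$-frame of scale $(a,b)$}. On either side, its Dowker complex is the boundary of a simplex with $m$ vertices.

\begin{proof}[Proof of Proposition~\ref{prop:lln}]
The moment bound follows from \eqref{eq:apriori} and \eqref{eq:moments}. Split $[0,n]$ into cells of length $\ell$ and a shorter remainder. Lemma~\ref{lem:split} and \eqref{eq:moments} give
\begin{equation}\label{eq:cauchy}
|n^{-1}\E F_n(0)-\ell^{-1}\E F_\ell(0)|\ls\ell^{-\kappa}+\ell/n ,
\end{equation}
so the limit exists. Consider $(q+2)$-frames of scale $(1,1)$ whose vertices have ages in $(1,2)$ and whose interactions have ages in $(0,1)$. By \eqref{eq:deg}, such a frame has no further neighbors with probability bounded below. It then contributes at least one to $\beta_q$. So the limit is positive.
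\end{proof}

\section{Proof of Proposition~\ref{prop:hub}}\label{sec:hub}

We need a standard fact from empirical process theory. Write $\osc_I$ for the oscillation over an interval $I$.

\begin{lemma}[Sums of independent processes]\label{lem:iid}
Let $X_1,X_2,\dots$ be iid c\`adl\`ag processes on a subinterval of $[0,1]$ with $\E\|X_1\|^2\le\sigma^2$ and $\E(\osc_IX_1)^2\le\sigma_1^2|I|^\kappa$ for all $I$. Then
\[ \E\Big\|\sum_{i\le k}(X_i-\E X_i)\Big\|\le C_\kappa\,\sigma\sqrt{k\log(2+\sigma_1/\sigma)} , \]
and $k^{-1/2}\sum_{i\le k}(X_i-\E X_i)$ converges weakly to a continuous centered Gaussian process.
\end{lemma}

Indeed, the brackets $[\inf_IX_1,\sup_IX_1]$ show that the $L^2$-bracketing number at level $\eps$ is at most $1+(\sigma_1/\eps)^{2/\kappa}$. The two claims are then \cite[Corollary~19.35 and Theorem~19.5]{vdV}.

Fix the type and the time mark of $p$, and work with complexes on the opposite side $Y$. For $r>0$, let $A_r(t)$ be the set of nodes of $Y$ that have weight at least $r$, are present at time $t$ and are compatible with $p$. Put $g_J(r,t):=g(K_J(t),A_r(t))$. We only consider times at which $p$ is present, and $s=s(t)$ denotes its age.

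\medskip\noindent\textbf{Step 1: the profiles.}
By stationarity, $|J|^{-1}\E g_J(r,t)=:h_\ell(r,s)$ depends only on $\ell=|J|$, $r$, $s$ and the type of $p$. By Lemma~\ref{lem:split}, it satisfies the analogue of \eqref{eq:cauchy}, uniformly in $r$ and $s$. So $h:=\lim_\ell h_\ell$ exists and $|h-h_\ell|\ls\ell^{-\kappa}$. By \eqref{eq:apriori},
\begin{equation}\label{eq:htail}
|h_\ell(r,s)|\ls(1+r)^{-1-\theta_*/2},
\end{equation}
with an additional factor $e^{-s/2}$ if $p$ is an interaction. We define $\varphi(s)$ or $\psi(s)$, according to the type of $p$, as
\[ 2\beta\int_0^\infty h(r,s)\,dr . \]
For a vertex of age zero the set $A_r$ is empty, so $\varphi(0)=0$.

In an interval of length $\ell$, the sets $A_r$ for the ages $s$ and $s'$ differ with probability $O(\ell|s-s'|)$. By \eqref{eq:moments} and the Cauchy--Schwarz inequality, $|h_\ell(r,s)-h_\ell(r,s')|\ls(\ell|s-s'|)^{1/2}$. Choosing $\ell=|s-s'|^{-1/2}$ and interpolating with \eqref{eq:htail}, we get
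\begin{equation}\label{eq:holder}
|\varphi(s)-\varphi(s')|\ls|s-s'|^\kappa,\qquad|\psi(s)-\psi(s')|\ls e^{-c(s\wedge s')}|s-s'|^\kappa .
\end{equation}

\medskip\noindent\textbf{Step 2: a uniform law of large numbers.}
Let $|J|=\ell\ge1$, and split $J$ into cells $J_i$ of length $\ell_0=\sqrt\ell$. The processes $g_{J_i}(r,\cdot)$ are iid, and their suprema have $L^4$-norm $O(\ell_0)$. They change only when a node in the cell appears or disappears. So Lemma~\ref{lem:iid} applies with $\sigma=C\ell_0$ and $\sigma_1^2=C\ell_0^{5/2}$. Together with Lemma~\ref{lem:split} and Step~1, this gives
\begin{equation}\label{eq:ulln}
\E\sup_t|g_J(r,t)-\ell\,h(r,s(t))|\ls\ell^{1-\kappa},
\end{equation}
uniformly in $r$ and the time mark of $p$.

\medskip\noindent\textbf{Step 3: the hub.}
Write $a=a_p$, and let $A(t)$ be the neighborhood of $p$ in $G_J(t)$. Recall that $|D_pF_J(t)-g(K_J(t),A(t))|\le1$. Let $\kappa\le1$ be valid in Lemma~\ref{lem:split} and \eqref{eq:ulln}, and put $\eta:=(\kappa/8)\wedge(\theta_*/2)$. Assume that $p$ has distance at least $2a^{1+\eta}$ from the complement of $J$. Partition $[x_p-w,x_p+w]$ into cells of length $\ell=a^{1/4}$, where $a^{1+\eta}\le w\le2a^{1+\eta}$.

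Neighbors of $p$ outside the cells have weight at least $w/(\beta a)$. By Lemma~\ref{lem:split}, replacing $g(K_J,A)$ by $\sum_ig(K_{J_i},A)$ therefore causes an error whose expected supremum is at most
\begin{equation}\label{eq:err}
C(1+\rho_p)\big(w\ell^{-\kappa}+a(w/a)^{-\theta_*/2}\big).
\end{equation}
For $y\in J_i$ put $r_y:=|y-x_p|/(\beta a)$. Inside $J_i$, the sets $A(t)$ and $A_{r_y}(t)$ agree for all $t$ unless some compatible node has its weight in a given interval of length $O(\ell/a)$. This has probability $O((1+\rho_p)\ell^2/a)$. By \eqref{eq:moments} and the Cauchy--Schwarz inequality, replacing $A$ by $A_{r_y}$ in the cell costs $O(1+\rho_p)$. Averaging \eqref{eq:ulln} over $y\in J_i$ and summing over the cells, we may thus replace $\sum_ig(K_{J_i},A)$ by
\[ \int_{x_p-w}^{x_p+w}h(r_y,s)\,dy=2\beta a\int_0^{w/(\beta a)}h(r,s)\,dr . \]
The error is again of order \eqref{eq:err}, and by \eqref{eq:htail} so is the error in extending the last integral to infinity. Hence $\E\|D_pF_J-af_p\|\ls(1+\rho_p)a^{1-\kappa}$ with a new $\kappa>0$. By \eqref{eq:moments}, the same supremum has $L^4$-norm at most $a\omega_p$. Interpolation gives
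\begin{equation}\label{eq:hub}
\E\|D_pF_J-a_pf_p\|^2\le a_p^{2-\kappa}\omega_p\qquad\text{if }\operatorname{dist}(x_p,J^c)\ge2a_p^{1+\eta}.
\end{equation}
This proves Proposition~\ref{prop:hub}. \qed

\section{Proof of Theorem~\ref{thm:normal}}\label{sec:normal}

The following lemma is proved in Section~\ref{sec:lemmasA}.

\begin{lemma}[Cost of a cut]\label{lem:cut}
Let $\g_*<1/2$. Let an interval $J$ of length at most $\ell$, where $\ell\ge1$, be divided into two intervals $J'$ and $J''$. Then $\Delta_J:=F_J-F_{J'}-F_{J''}$ satisfies $\E\|\Delta_J\|^2\ls\ell^{1-2\kappa}$.
\end{lemma}

A \emph{block of level $k$} is a non-empty intersection of $[0,n]$ with an interval $[i2^k,(i+1)2^k)$. Each block is divided into its blocks of the level below. For fixed $k_0$ and $n>2^{k_0}$, telescoping gives
\[ F_n=\sum_{J\text{ of level }k_0}F_J+\sum_{k>k_0,\ 2^k<2n}\ \sum_{J\text{ of level }k}\Delta_J . \]
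At level $k$, with $\ell=2^k$, the processes $\Delta_J$ are iid apart from the last one. As in Step~2 above, $\E(\osc_I\Delta_J)^2\ls\ell^{5/2}|I|^{1/2}$. By Lemmas~\ref{lem:iid} and~\ref{lem:cut}, the centered sum at level $k$ has expected supremum $O(\sqrt{nk}\,2^{-\kappa k})$. These bounds are summable in $k$. Hence
\[ \lim_{k_0\to\infty}\limsup_{n\to\infty}\ n^{-1/2}\,\E\Big\|\overline F_n-\sum_{J\text{ of level }k_0}(F_J-\E F_J)\Big\|=0 . \]
By Lemma~\ref{lem:iid}, the sum at level $k_0$, divided by $\sqrt n$, converges to a continuous stationary centered Gaussian process. By the last display, the laws of these limits form a Cauchy sequence in the Prokhorov metric, and $n^{-1/2}\overline F_n$ converges to their limit. This limit is again continuous, stationary and Gaussian. At a fixed time the approximation also holds in $L^2$, so the limiting variance is $\lim_nn^{-1}\Var F_n(0)$.

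It remains to show that this is positive. Choose of order $n$ equally spaced sites. At site $i$, fix small boxes of nodes that define a $(q+2)$-frame of scale $(1,1)$, with ages as in the proof of Proposition~\ref{prop:lln}. Fix also a bounded box $U_i$ of interactions that are adjacent to all vertices of this frame. If the spacing is large, boxes at different sites are never adjacent. Call a site \emph{active} if each box of its frame contains exactly one node, and no other node outside $U_i$ is adjacent to a point of these boxes or of $U_i$. This event has probability bounded below and depends only on the nodes outside $\bigcup_jU_j$. Condition on these nodes and on the boxes $U_j$ of the inactive sites. Then $F_n(0)$ is a constant plus the number of active sites whose box $U_i$ is empty. Hence $\Var F_n(0)\gs n$. \qed

\section{Proofs of Theorem~\ref{thm:stable} and Proposition~\ref{prop:critical}}\label{sec:stable}

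Let $\mu$ be the intensity measure of the nodes in $[0,n]$, and put
\[ \Lambda_n:=\sum_{x_p\in[0,n]}a_pf_p-\int a_pf_p\,\mu(dp),\qquad W_p:=\|D_pF_n-a_pf_p\| . \]
The next lemma is proved in Section~\ref{sec:lemmasA}.

\begin{lemma}[Poincar\'e inequality in the maximum norm]\label{lem:poincare}
For every set $\mathbb T\subseteq[0,1]$ of $N\ge2$ times and every measurable set $H$ of nodes,
\[ \E\max_{t\in\mathbb T}|\overline F_n(t)-\Lambda_n(t)|\le C\Big(\log N\int_{H^c}\E W_p^2\,\mu(dp)\Big)^{1/2}+2\int_H\E W_p\,\mu(dp). \]
\end{lemma}

\noindent\textbf{Step 1: linearization on a grid.}
Let $\g_*\ge1/2$, so that $\theta_*\le1$. Take $H:=\{a_p>n^{\g_*+\eps}\}$ with $\eps>0$ small. Since $\g_*(1+\theta_*)=1$, the bound \eqref{eq:moments} gives
\[ \int_H\E W_p\,\mu(dp)\ls n^{1-(\g_*+\eps)\theta_*}=n^{\g_*-\eps\theta_*}. \]
On $H^c$, we use \eqref{eq:hub} away from the ends of the window and \eqref{eq:moments} near them. This gives
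\begin{equation}\label{eq:light}
\int_{H^c}\E W_p^2\,\mu(dp)\ls\int_1^{n^{\g_*+\eps}}\big(na^{2-\kappa}+a^{3+\eta}\big)a^{-2-\theta_*}\,da .
\end{equation}
Recall that $\eta\le\theta_*/2$, and note that $1+\g_*(1-\theta_*)=2\g_*$. For small $\eps$, the right-hand side is therefore $O(n^{2\g_*-c})$ if $\g_*>1/2$, and $O(n)$ if $\g_*=1/2$. So for $\g_*>1/2$, the expected maximum of $|\overline F_n-\Lambda_n|$ over any grid of polynomial size is $o(n^{\g_*})$.

\medskip\noindent\textbf{Step 2: from the grid to all times.}
The complex changes only at deaths of vertices and arrivals of interactions. These occur at total rate $2n$. Take a grid of mesh $n^{-C}$ with $C>2$. With probability tending to one, each grid interval contains at most one such event. Every $t$ then has a neighboring grid point $t'$ with no event in between, so that $F_n(t)=F_n(t')$. By \eqref{eq:holder} and $\varphi(0)=0$, we also have $|\Lambda_n(t)-\Lambda_n(t')|\le n^{-C\kappa}\sum_pa_p\omega_p$. The last sum has mean $O(n)$. Taking $C$ large, we conclude that $n^{-\g_*}\|\overline F_n-\Lambda_n\|\to0$ in probability.

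\medskip\noindent\textbf{Step 3: the linear term.}
By Proposition~\ref{prop:hub} and \eqref{eq:holder}, for either type and $i=1,2$, the integral of $\|f_\tau\|^i$ over the time marks is finite, and that of $(\osc_If_\tau)^i$ is $O(|I|^\kappa)$. Consider a Poisson process of pairs $(j,\tau)$ in which $j$ has an intensity $\nu$ with finite first and second moments. Split it into $k$ iid pieces, apply Lemma~\ref{lem:iid}, and let $k\to\infty$. This yields
\begin{equation}\label{eq:poissonmax}
\E\Big\|\sum jf_\tau-\E\sum jf_\tau\Big\|\ls\Big(\int j^2\,\nu(dj)\Big)^{1/2}.
\end{equation}
For $\g>1/2$, the function $j^{1-1/\g}$ is integrable at zero. So \eqref{eq:poissonmax} shows that the limit \eqref{eq:Z} exists in the supremum norm, in $L^1$.

Suppose that $\g=\g_*$. The rescaled weights $n^{-\g}a_v$ of the vertices in $[0,n]$ have intensity exactly $\g^{-1}j^{-1-1/\g}dj$ on $[n^{-\g},\infty)$. Hence the vertex part of $n^{-\g}\Lambda_n$ has the law of the expression in \eqref{eq:Z} with $\eps=n^{-\g}$, and it converges to $Z$.

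Suppose instead that $\g<\g_*$. Apply \eqref{eq:poissonmax} to the weights below $n^\g$ and a first moment bound to the others. The vertex part of $\Lambda_n$ then has expected supremum $O(n^{\g\vee1/2}\sqrt{\log n})=o(n^{\g_*})$.

The independent interaction part is treated in the same way, which proves the convergence. The limit is stable by the scaling of the intensity. The L\'evy measures of $Z(0)$ and $Z'(0)$ are non-zero, because $\varphi$ and $\psi$ are continuous and, by Theorem~\ref{thm:sign}, not identically zero. This proves Theorem~\ref{thm:stable}. \qed

\begin{proof}[Proof of Proposition~\ref{prop:critical}]
By Step~1 with a fixed finite set of times, $\E|\overline F_n(t)-\Lambda_n(t)|=O(\sqrt n)$. A type whose parameter is below $1/2$ contributes variance $O(n)$ to $\Lambda_n$. For a type with parameter $1/2$, the weights have density $2a^{-3}$. Those above $u_n:=\sqrt n(\log n)^{1/4}$ contribute $o(\sqrt{n\log n})$ in $L^1$. The others contribute the covariance $2n\log u_n\sim n\log n$ times the integral of $f_\tau(0)f_\tau(t)$ over the time marks. This integral is the corresponding term in the statement. The cumulants of order $k\ge3$ are $O(nu_n^{k-2})=o((n\log n)^{k/2})$, so the limit is Gaussian. It is non-degenerate by Theorem~\ref{thm:sign}.
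\end{proof}

\section{Proof of Theorem~\ref{thm:sign}}\label{sec:sign}

We work at time $0$ in the window $[0,n]$. Let $X$ be the side of the hub and $Y$ the other side. In this section and in Section~\ref{sec:lemmasB}, $\theta$ is the exponent of $X$ and $\theta'$ is that of $Y$. Let $K$ be the complex on $Y$, and let $K_r:=K[A_r]$. By \eqref{eq:g}, \eqref{eq:htail} and dominated convergence, the profile at age $s$ equals
\[ 2\beta\lim_{n\to\infty}\frac1n\int_0^\infty\E[k(A_r)-i(A_r)]\,dr . \]
If $q=0$, then $k(A_r)=0$. Moreover, $i(A_r)$ is at least the number of isolated edges with an endpoint in $A_r$. These have positive density, so the profile is negative.

Now let $q\ge1$ and $m:=q+1$. Put
\[ \underline k:=\liminf_n\frac1n\int_0^\infty\E k(A_r)\,dr,\qquad\overline\imath:=\limsup_n\frac1n\int_0^\infty\E i(A_r)\,dr . \]
We show that $\overline\imath<\underline k$ as $s\downarrow0$ for a vertex hub, and as $s\uparrow\infty$ for an interaction hub. Fix $M\ge2$. We define sets $Y_0\subseteq Y_1\subseteq Y$ and a set of \emph{regular} nodes of $X$ by their ages.
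\[
\begin{array}{l|ccc|cc}
\text{hub}&Y_0&Y_1&\text{regular}&\la&\la'\\\hline
\text{vertex}&\le s&\le Ms&\ge Ms&1&s\\
\text{interaction}&\ge s&\ge s-\log M&\le s-\log M&s&e^{-s}
\end{array}
\]
Thus $A_r$ consists of the nodes of $Y_0$ of weight at least $r$. The sets $Y_0$ and $Y_1$ have spatial densities $\la'$ and $M\la'$, and the regular nodes have density $(1+o(1))\la$. Every regular node is compatible with all of $Y_1$. The irregular nodes compatible with $z\in Y_1$ have a density that we write as $\eps_z\la$. All moments of $\eps_z$ tend to zero, whether $z$ is drawn from $Y_0$ or from $Y_1$. Finally, $\la'\to0$ and $\la=(\la')^{o(1)}$. Here and below, $o(1)$ refers to the limit in $s$ with all other quantities fixed. Implicit constants do not depend on $M$, on $s$, or on the parameter $\delta$ below.

Let $a,b\in\{1,2,4,\dots\}$ be scales for the weights in $X$ and $Y$. Put
\begin{gather*}
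\sx:=\la ba^{-\theta},\qquad\sy:=\la'ab^{-\theta'},\qquad w_b:=\la'b^{-\theta'}=\sy/a,\qquad\Pi_b:=\sx\sy^\theta=\la(\la')^\theta b^{1-\theta\theta'},\\
T=T(a,b):=w_b(\sx\wedge1)^m(\sy\wedge1)^q,\qquad S:=\sum_{b\colon\Pi_b\le1}w_b\Pi_b^m .
\end{gather*}
Up to constants, $\sx$ is the mean number of neighbors of weight at least $a$ of a node of $Y_0$ with weight $b$. The quantity $\sy$ has the symmetric meaning.

If $\theta\theta'<1$, let $(a_*,b_*)$ be the real solution of $\sx=\sy=1$, and put $w_*:=1/a_*$. Then $b_*\to\infty$ and $S\gs w_*$. For $\delta\in(0,1)$ we define the \emph{top regions}
\[ \TT_X(\delta):=\{(a,b)\colon a>\delta a_*\},\qquad\TT_Y(\delta):=\{(a,b)\colon\Pi_b>\delta\}. \]
If $\theta\theta'\ge1$, then $\sup_b\Pi_b\to0$, and both top regions are taken to be empty. The next two lemmas are proved in Section~\ref{sec:lemmasB}.

\begin{lemma}[Holes created by a hub]\label{lem:lower}
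We have $\underline k\gs\sum T$, where the sum is over all $(a,b)$ with $\sx\le2^\theta$ and $1/M\le\sy\le1$. Moreover, $\underline k\gs(\la')^m\la^{-C}$.
\end{lemma}

\begin{lemma}[Holes filled by a hub]\label{lem:upper}
For all small $c>0$ and all $\delta\in(0,1)$,
\begin{align}
\overline\imath&\ls\sum_{(a,b)\notin\TT_Y(\delta)}T\,(\sy\wedge1)^c+C_\delta(M^{-1}+o(1))S,\label{eq:upY}\\
\overline\imath&\ls\sum_{(a,b)\notin\TT_X(\delta)}T\min\{1,\sx^c(1+\sy)^{\theta/2}\}+C_\delta(M^{-1}+o(1))S.\label{eq:upX}
\end{align}
The first bound also holds without its last term if the sum is taken over all $(a,b)$.
\end{lemma}

We compare the two lemmas row by row, where a row is a fixed value of $b$. Within a row, $\sy$ runs through a geometric sequence and $\sx=\Pi_b\sy^{-\theta}$. Put $\zeta:=q-m\theta$. If $\Pi_b\le1$, then
\begin{equation}\label{eq:row}
T=\begin{cases}w_b\,\sy^q,&\sy\le\Pi_b^{1/\theta},\\ w_b\Pi_b^m\,\sy^{\zeta},&\Pi_b^{1/\theta}\le\sy\le1,\\ w_b\Pi_b^m\,\sy^{-m\theta},&\sy\ge1.\end{cases}
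\end{equation}
For every $b$, the sum of $T$ over the row is $O(w_b(1+\log_+\Pi_b))$. The terms with $\sy\in(1/2,1]$ in Lemma~\ref{lem:lower} show that $\underline k\gs S$. So the last terms in \eqref{eq:upY} and \eqref{eq:upX} are an arbitrarily small fraction of $\underline k$ if we choose $M$ after $\delta$, and $s$ after $M$. It remains to bound one of the two sums.

\medskip\noindent\textbf{Case 1: $\zeta>0$.}
We use \eqref{eq:upX} with $c<\zeta/\theta$ and the top region $\TT_X(\delta_1)$. By \eqref{eq:row}, a row with $\Pi_b\le\delta$ contributes $O(w_b\Pi_b^{m+c})$. Together these rows give $O(\delta^cS)$. Rows with $\Pi_b>\delta$ exist only if $\theta\theta'<1$. In these rows, outside the top region, $\sy\le\delta_1w_b/w_*$ and $T\le w_b\sy^q$. They therefore contribute at most $C_\delta\delta_1^qw_*$. Choose first $\delta$ and then $\delta_1$ small.

\medskip\noindent\textbf{Case 2: $\zeta=0$.}
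We use \eqref{eq:upY}. A row with $\Pi_b\le\delta$ contributes $O(w_b\Pi_b^m)$. If $M\ge\delta^{-1/\theta}$, the same row contains at least $c\log(1/\delta)$ terms equal to $w_b\Pi_b^m$ in Lemma~\ref{lem:lower}. So the sum in \eqref{eq:upY} is $O(\underline k/\log(1/\delta))$.

\medskip\noindent\textbf{Case 3: $\zeta<0$.}
We use \eqref{eq:upY} with $c<-\zeta$. Every row contributes $O(w_b\Pi_b^{(q+c)/\theta})$. The quantity $w_b\Pi_b^{q/\theta}$ is a constant times a power of $b$.

If this power is non-negative, then $\theta\theta'<1$ and $w_b\Pi_b^{q/\theta}\le w_*$ for $b\le b_*$. The rows with $\Pi_b\le\delta$ then contribute $O(\delta^{c/\theta}w_*)=O(\delta^{c/\theta}\underline k)$.

If the power is negative, take $c$ so small that $w_b\Pi_b^{(q+c)/\theta}$ still decreases geometrically, and sum over all rows. This gives $\overline\imath\ls w_1\Pi_1^{(q+c)/\theta}\le(\la')^{m+c}\la^C$. By the second bound of Lemma~\ref{lem:lower}, this is $o(\underline k)$.

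\medskip
In each case $\overline\imath<\underline k$ once $s$ is close enough to its limit. \qed

\section{Proofs of the lemmas used in Sections~\ref{sec:lln}--\ref{sec:stable}}\label{sec:lemmasA}

\begin{proof}[Proof of Lemma~\ref{lem:link}]
For $i\ge0$, let $\mathcal C_i$ be the set of neighbors of $p$ in $J$ with weight in $[2^i,2^{i+1})$. Let $\mathcal D_i$ be the set of neighbors in $J$ that have weight at least $2^{i+3}$ and lie within distance $\beta2^{i+1}a_p$ of $p$. If these neighbors are vertices, we also require the members of $\mathcal D_i$ to survive beyond time $1$. Order $\mathcal C_i\cup\mathcal D_i$ by $B$ or by $R$. Let $N_i$ be the length of the longest run of consecutive nodes from $\mathcal C_i$. Put $N:=\sum_iN_i$ and $\xi_J(p):=(q+1)N^{q+1}$.

Fix $t$. A present node $v\in\mathcal C_i$ is \emph{dominated} by $v_1\in\mathcal D_i$ if $B_{v_1}\le B_v$ in the case of vertices, and if $R_v\le R_{v_1}\le t$ in the case of interactions. Then $v_1$ is present, and it is compatible with every node that is compatible with $v$. If $z\in A$ is adjacent to $v$, then $a_z\ge a_p$ implies
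\[ |x_{v_1}-x_z|\le|x_{v_1}-x_p|+|x_p-x_v|+|x_v-x_z|\le3\beta2^{i+1}a_z\le\beta a_{v_1}a_z . \]
So $z$ is adjacent to $v_1$. Since $v_1$ is heavier than $v$, deleting all dominated nodes does not change the complex on $A$. The present nodes of $\mathcal C_i$ that are not dominated belong to a single run. Hence at most $N$ neighbors remain, and $N\ge1$. By Dowker duality, $\tilde\beta_j\le N^{j+1}$ for $j\ge-1$. This proves (1).

The times of $\mathcal C_i$ and $\mathcal D_i$ form independent Poisson processes. The intensity of the second is pointwise at least a constant times that of the first. Indeed, the allowed positions for $\mathcal D_i$ include those for $\mathcal C_i$, the two weight conditions have comparable probabilities, and the survival condition costs at most a factor $e$. Given the merged times, the nodes therefore belong to $\mathcal D_i$ independently, each with probability at least $c$. By \eqref{eq:deg},
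\[ \P(N_i\ge j)\ls d_p2^{-i\theta_*}(1-c)^j,\qquad j\ge1 . \]
A probability is bounded by its $\eps$th power, so $\E N_i^k\ls(d_p2^{-i\theta_*})^\eps$ for all $k$ and all $\eps\in(0,1)$. Summing the $L^k$-norms over $i$ proves (2).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Let $K'\subseteq K$ be the disjoint union of the $K_i$. A simplex of $K$ that contains an inner node belongs to $K'$. Hence the pair $(K,K[A])$ is the union of $(K[\BB],K[A\cap\BB])$ and $(K',K'[A])$. Their intersection is $(K'[\BB],K'[A\cap\BB])$. By the relative Mayer--Vietoris sequence,
\[ \big|\dim H_q(K,K[A])-\dim H_q(K[\BB],K[A\cap\BB])-\dim H_q(K',K'[A])\big| \]
is at most the total dimension of the homology of the intersection in degrees $q-1$ and $q$. By \eqref{eq:apriori} in each cell, this is at most $2\EE$, and at most $\EE$ if $A=\varnothing$. The case $A=\varnothing$, with \eqref{eq:apriori} for $K[\BB]$, gives the first bound. Subtracting it from the general case gives
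\[ \Big|g(K,A)-g(K[\BB],A\cap\BB)-\sum_ig(K_i,A)\Big|\le3\EE . \]
The middle term is bounded by $\beta_{q-1}+\beta_q$ of $K[A\cap\BB]$, so \eqref{eq:apriori} gives the second bound.

For the last claim, let $z$ have distance $y$ from the complement of its cell. Put $u:=(y/2\beta)^{1/2}$ and $\eps:=(1\wedge\theta_*)/2$, and assume that $u\ge1$. If $z\in\BB$, then a path of at most two edges from $z$ contains an edge of length at least $y/2$. One endpoint of this edge has weight at least $u$. So one of the following holds: $a_z\ge u$; or $z$ has a neighbor of weight at least $u^\eps$; or $z$ has a neighbor of weight below $u^\eps$ that is adjacent to a node of weight at least $u$. By \eqref{eq:deg}, the last two events have probability at most $Ca_z(1+\rho_z)$ times $u^{-\eps\theta_*}$ and $u^{\eps-\theta_*}$, respectively. Hence, for all $y$,
\[ \P(z\in\BB)\ls a_z(1+\rho_z)(1+y)^{-\kappa}. \]
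For small $\eps'>0$ and $J'\in\{J,J_i\}$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:link} give
\[ \E[\xi_{J'}(z)\1\{z\in\BB\}]\le\|\xi_{J'}(z)\|_{L^2}\,\P(z\in\BB)^{\eps'}\le a_z^{2\eps'}\omega_z(1+y)^{-\kappa\eps'}. \]
Integrating over $z$ in the cell finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sphere}]
Choose distinct $t_1,\dots,t_m\in(0,\pi/2)$ and $c\in(1/2,1)$ with $c>\cos(t_i-t_j)$ for all $i\ne j$. Put $x_i:=2\cot t_i$, $z_i:=-2\tan t_i$, $\alpha_i:=1/\sin t_i$ and $\alpha_i':=2c/\cos t_i$. Then $|x_i-z_j|/(\alpha_i\alpha_j')=\cos(t_i-t_j)/c$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
Here $\theta_*>1$. Fix $\vartheta\in(1,\theta_*\wedge2)$ and $k\in(2,1+\vartheta)$. Apply Lemma~\ref{lem:split} with the cells $J',J''$ and with the interactions as $Y$. Let $x_0$ be the cut point, and let $V$ be the set of vertices incident to an edge of $G_J$ across $x_0$. Every node of $\BB$ is adjacent to $V$. Hence
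\[ \|\Delta_J\|\ls\Xi\sum_{v\in V}a_v,\qquad\Xi:=\max_z\big(\xi_J(z)+\xi_{J'}(z)+\xi_{J''}(z)\big)\cdot\max_v\frac{\deg(v)}{a_v}, \]
where the maxima are over interactions and vertices in $J$. Bounding a power of each maximum by the sum of the powers, we see that every $L^j$-norm of $\Xi$ is $O(\ell^\eps)$ for every $\eps>0$. By H\"older's inequality, it suffices to show that $\sum_{v\in V}a_v$ has $L^k$-norm $O(\ell^{1/2-\kappa})$.

The heavier endpoint of an edge across $x_0$ belongs to $H:=\{p\colon x_p\in J,\ \beta a_p^2\ge|x_p-x_0|\}$. So
\[ \sum_{v\in V}a_v\le\sum_{v\in H}a_v+\sum_{z\in H}\ \sum_{v\text{ adjacent to }z,\ a_v\le a_z}a_v . \]
The weights of vertices have a finite second moment. So the $j$th cumulant of the innermost sum is $O(a_z^je^{-\rho_z})$, and its $L^k$-norm is at most $a_z\omega_z$. After conditioning on the interactions, it remains to bound the Poisson sum $\sum_{p\in H}a_p\omega_p$. By Rosenthal's inequality its $L^k$-norm is $O(I_1+I_2^{1/2}+I_k^{1/k})$, where
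\[ I_j:=\int_H(a_p\omega_p)^j\,dp\ls\int_0^\ell(1+y)^{(j-1-\vartheta)/2}\,dy . \]
The three terms are $O(\ell^{1-\vartheta/2})$, $O(\ell^{1/2-(\vartheta-1)/4})$ and $O(\ell^{1/k})$. All exponents are below $1/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:poincare}]
Give the nodes independent uniform labels $u\in[0,1]$, and let $\mathcal F_u$ be generated by the nodes with labels below $u$. The Clark--Ocone formula \cite[Theorem~1.1]{LP11} states that a square-integrable functional $F$ satisfies $F-\E F=\int\E[D_pF\mid\mathcal F_u]\,\hat\eta(d(u,p))$, where $\hat\eta$ is the compensated Poisson measure. Hence, as vectors indexed by $\mathbb T$,
\[ \overline F_n-\Lambda_n=\int\Psi\,d\hat\eta,\qquad\Psi(u,p):=\E[D_pF_n-a_pf_p\mid\mathcal F_u]. \]
The integral over $H$ has expected maximum norm at most $2\int_H\E W_p\,\mu(dp)$. On $H^c$, use the $\ell^r$-norm with $r:=2\vee\log N$. It lies between the maximum norm and $e$ times that norm. Martingale differences $\Delta_i$ in $\ell^r$ satisfy $\E|\sum_i\Delta_i|_r^2\le(r-1)\sum_i\E|\Delta_i|_r^2$, see \cite[Section~2]{Pinelis}. This gives $\E|\int_{H^c}\Psi\,d\hat\eta|_r^2\le(r-1)\int_{H^c}\E|\Psi|_r^2$ for simple predictable integrands, and then for all by density. Jensen's inequality completes the proof.
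\end{proof}

\section{Proofs of the lemmas used to prove Theorem~\ref{thm:sign}}\label{sec:lemmasB}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Fix $(a,b)$ with $\sx\le2^\theta$ and $1/M\le\sy\le1$. Consider $m$-frames of scale $(a,b)$ whose $X$-nodes are regular and whose $Y$-nodes lie in $Y_0$ and have $\eps_z\le1$. Each node of a frame ranges over an interval of length of order $ab$. So the expected number of frames per unit length is at least $c(\sx\sy)^m/(ab)$. For a small constant $c_1$ and a large constant $C_1$, call a frame \emph{good} if:
\begin{enumerate}
\item no other $X$-node of weight at least $c_1a$ is adjacent to one of its $Y$-nodes;
\item no other node of $Y_0$ with a weight $b'\ge b/2$ lies within distance $C_1ab'$ of it;
\item some node of $Y_1\setminus Y_0$ of weight at least $C_1b$ lies within distance $\beta ab$ of its first node.
\end{enumerate}
The expected numbers of nodes forbidden in (1) and (2) are $O(\sx)$ and $O(\sy)$. The expected number of nodes as in (3) is at least $c(M-1)\sy\gs1$. These are independent conditions, so a frame is good with probability bounded below.

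Let $r\in(b/2,b]$. The $Y$-nodes of a frame have mutual distances of order $ab$. So an $X$-node of weight below $c_1a$ is adjacent to at most one of them. By (1), every neighbor of these $Y$-nodes has weight $O(a)$ and lies within distance $O(ab)$. By (2), no such neighbor is adjacent to another node of $A_r$. Hence the $Y$-nodes of a good frame span a union of components of $K_r$, and this union is the boundary of a $q$-simplex. The node in (3) is adjacent to all $X$-nodes of the frame, so it cones off this sphere in $K$. We have found a non-zero class in the kernel of $H_{q-1}(K_r)\to H_{q-1}(K)$.

Suppose that two good frames with the same $b$ share a $Y$-node. By (2) for the one with the larger $a$, they have the same $Y$-nodes. By (1) for the other, they have the same $X$-nodes. Thus distinct frames give linearly independent classes, and each frame is counted for only boundedly many $a$. Integrating over $r\in(b/2,b]$ and summing over $(a,b)$ gives the first bound, since $(\sx\sy)^m/a\ge T$.

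For the second bound, take $b=1$ and $a\in[\la^{1/\theta},2\la^{1/\theta})$, so that $\sx,\sy\le1$. We change only the ages. For a vertex hub, the $X$-nodes of the frame have age at least $1$, and the node in (3) has age in $(s,1)$. For an interaction hub, the former have age at most $1$, and the latter has age in $(1,2)$. All required pairs are compatible, and these ages have densities of order one. The same argument gives $\underline k\gs a^{-1}(a^{-\theta}\la'a)^m\gs(\la')^m\la^{-C}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Let $Y'$ be $Y_0$ or $Y_1$. Let $G_r$ be the graph on $X$ and the nodes of $Y'$ of weight at least $r$. Links are taken in $G_r$.

\medskip\noindent\textbf{Step 1: critical edges.}
For an edge $e=(v,z)$ with $v\in X$, let $X_e$ be the set of neighbors of $z$ heavier than $v$. Let $Y_e$ be the set of neighbors of $v$ in $Y'$ heavier than $z$. Call $e$ \emph{critical} if $|X_e|,|Y_e|\ge q$ and no node of either set is adjacent to all nodes of the other. Call $e$ \emph{$Y$-extendable} if some node of $Y'$ heavier than $z$ is adjacent to a node of $X_e$ but not to $v$. Define \emph{$X$-extendable} symmetrically. None of this depends on $r\le a_z$. With $N_e:=\binom{|X_e|}q\1\{e\text{ critical}\}$, we claim that
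\begin{equation}\label{eq:double}
\tilde\beta_{q-1}(\lk(z))\le q\sum_{e\ni z}N_e\1\{e\text{ is $Y$-extendable}\},\qquad
\tilde\beta_{q-1}(\lk(v))\le q\sum_{e\ni v}N_e\1\{e\text{ is $X$-extendable}\}.
\end{equation}

Realize $\lk(z)$ on the neighbors of $z$, and insert its vertices in order of decreasing weight. When $v$ is inserted, we have $Y_e\ne\varnothing$, and a cone is attached over the Dowker complex $L_e$ between $X_e$ and $Y_e$. This raises $\tilde\beta_{q-1}$ by at most the dimension of the kernel of the map from $\tilde H_{q-2}(L_e)$ to the homology of the previous complex.

Suppose that this kernel is non-zero. Then $L_e$ differs from the previous complex, so $e$ is $Y$-extendable and $X_e\ne\varnothing$. Moreover, $\tilde H_{q-2}(L_e)\ne0$. For $q=1$, this means that there are no edges between $X_e$ and $Y_e$. For $q\ge2$, it implies that on either side $L_e$ has at least $q$ vertices and is not a simplex. In both cases $e$ is critical. The dimension of the kernel is at most $\binom{|X_e|}{q-1}\le qN_e$. This proves the first bound, and the second follows in the same way by Dowker duality.

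\medskip\noindent\textbf{Step 2: expected numbers.}
An edge belongs to $G_r$ for $r\le a_z$. So integration over $r$ gives it the weight $a_zN_e$. Consider the expected total weight, divided by $n$, of the edges with $a_v\in[a,2a)$ and $a_z\in[b,2b)$. For $Y'=Y_0$, let $U_Y$ and $U_X$ be its limit superior when only $Y$-extendable or only $X$-extendable edges are counted. For $Y'=Y_1$, let $U_1$ be its limit superior when all edges are counted. We claim that
\begin{equation}\label{eq:U}
U_Y\ls T(\sy\wedge1)^c,\qquad U_X\ls T\min\{1,\sx^c(1+\sy)^{\theta/2}\},\qquad U_1\ls Mw_b\,\sx^me^{-c(\sx+M\sy)}+o(1)T .
\end{equation}

Let first $Y'=Y_0$. The density of $z$ times its weight is $O(w_b)$. Given $z$, put
\[ \sx_n:=\la a^{-1-\theta}\,\big|[0,n]\cap[x_z-\beta ab,x_z+\beta ab]\big| . \]
Then $\sx_n\le2\beta\sx$, with equality away from the ends of the window. The number $N$ of neighbors of $z$ of weight at least $a$ is Poisson with mean $O((1+\eps_z)\sx_n)$, and $\sum_v\binom{|X_e|}q\le\binom Nm$.

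A regular node of weight at least $5a$ within distance $\beta ab$ of $z$ lies in $X_e$. By the triangle inequality, as in Lemma~\ref{lem:link}, it is adjacent to all of $Y_e$. If $e$ is critical, there is no such node. The expected number of such nodes is at least $c\sx_n$. So the $X$-nodes contribute a factor of order at most
\begin{equation}\label{eq:Xfactor}
(1+\eps_z)^m\sx_n^me^{-c\sx_n}\ls(1+\eps_z)^m(\sx\wedge1)^m .
\end{equation}
Given $X$, we have $\P(|Y_e|\ge q)\ls(\sy\wedge1)^q$. Thus, for every $n$, the expected total weight is $O(nT)$, and it is $O(M^mnT)$ if $Y'=Y_1$. Since $T$ is summable, limits superior of sums over $(a,b)$ can be bounded term by term.

Given $X$, the event that $e$ is $Y$-extendable depends on nodes not adjacent to $v$. It is therefore independent of $Y_e$. Its probability is at most
\[ \min\Big\{1,C\sy\sum_{v'\in X_e}\frac{a_{v'}}a\Big\}\ls\sy^c\sum_{v'\in X_e}\Big(\frac{a_{v'}}a\Big)^c . \]
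For $c<\theta\wedge1$, the last sum multiplies the left-hand side of \eqref{eq:Xfactor} by $O(1+(1+\eps_z)\sx_n)$, which the exponential absorbs. This gives the bound for $U_Y$.

Similarly, given $Y'$, the event that $e$ is $X$-extendable is independent of the neighbors of $z$. Its probability is $O((\sx Q)^c)$, where $Q:=\sum_{z'\in Y_e}(1+\eps_{z'})a_{z'}/b$. Let $Q_1$ be the same sum with each term raised to the power $c_0:=1\wedge(\theta'/2)$, and let $c\le c_0$. Then $Q^c\le Q_1^{c/c_0}$ and $\E Q_1\ls\sy$. For $\sy\ge1$, Jensen's inequality gives $\E Q^c\ls\sy^{c/c_0}$. For $\sy\le1$, the Mecke formula gives $\E[Q^c\1\{|Y_e|\ge q\}]\le\E[Q_1\1\{|Y_e|\ge q\}]\ls\sy^q$. Taking $c\le c_0\theta/2$ gives the bound for $U_X$.

Finally, let $Y'=Y_1$. The irregular nodes among the $N$ neighbors have mean number $O(\eps_z\sx_n)$. So the configurations containing one contribute $o(1)T$. In all other configurations, a node of $Y_1$ of weight at least $5b$ within distance $\beta ab$ of $v$ lies in $Y_e$ and is adjacent to all of $X_e$. The probability that there is no such node is at most $e^{-cM\sy}$, away from the ends of the window. With \eqref{eq:Xfactor}, this gives the bound for $U_1$.

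\medskip\noindent\textbf{Step 3: the top region.}
The inequality $i(A_r)\le\beta_q(K_r)$, together with \eqref{eq:links}, \eqref{eq:double} and \eqref{eq:U}, proves the version of \eqref{eq:upY} without a top region. With links taken on the side $X$, it proves the same version of \eqref{eq:upX}. This settles the case $\theta\theta'\ge1$.

Now let $\theta\theta'<1$, and let $\TT$ be $\TT_X(\delta)$ or $\TT_Y(\delta)$. On the corresponding side, keep only the nodes whose scale belongs to $\TT$. Let $K_r^0$ and $K_r^1$ be the resulting complexes for $Y'=Y_0$ and $Y'=Y_1$. Then $K_r^0\subseteq K_r$ and $K_r^0\subseteq K_r^1\subseteq K$. The image of $H_q(K_r^0)$ in $H_q(K)$ factors through $H_q(K_r^1)$, so
\[ i(A_r)\le\dim H_q(K_r,K_r^0)+\beta_q(K_r^1). \]
Apply \eqref{eq:links} and \eqref{eq:double} on the same side, and integrate over $r$. By \eqref{eq:U}, the first term gives the sum in \eqref{eq:upY} or \eqref{eq:upX}. Since $e^{-cM\sy}\ls(M\sy)^{-2}$, the second term gives at most a constant times
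\begin{equation}\label{eq:top}
M^{-1}\sum_{\TT}w_b\,\sy^{-2}\sx^me^{-c\sx}+o(1)\sum_{\TT}T .
\end{equation}

For $\TT_Y(\delta)$, write $\sy^{-2}=(\sx/\Pi_b)^{2/\theta}$ and sum over $a$. The first sum in \eqref{eq:top} is then at most $C\sum_{\Pi_b>\delta}w_b\Pi_b^{-2/\theta}\le C_\delta w_*$. The second is at most $C\sum_{\Pi_b>\delta}w_b(1+\log_+\Pi_b)\le C_\delta w_*$.

For $\TT_X(\delta)$, write $w_b\sy^{-2}=a^{-1}\sx^{\theta'}(a/a_*)^{\theta\theta'-1}$ and sum over $b$. The first sum is again at most $C_\delta w_*$. In the second, the pairs with $\sy\ge1$ and $\Pi_b\le1$ contribute $O(S)$ by \eqref{eq:row}. All other pairs in $\TT_X(\delta)$ have $w_b\le w_*/\delta$, so their rows contribute at most $C_\delta w_*$. As $w_*\ls S$, the lemma follows.
\end{proof}

\end{document}
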